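\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheoremstyle{breakital}{}{}{\itshape}{}{\bfseries}{}{\newline}{}
\theoremstyle{breakital}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\var}{var}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\hb}{\hat{b}}
\newcommand{\hv}{\hat{v}}
\newcommand{\hW}{\hat{W}}
\newcommand{\hA}{\hat{A}}

\title{Trading Information for Bias:\\ A Short Proof of Ball's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
I give a short proof of Ball's (2023) closed-form solution to a dynamic information provision problem, in which a sender trades information about an evolving state for biased actions by a receiver. Differentiating a single function expresses the sender's excess loss from any feasible plan as a sum of nonnegative terms. Optimality and uniqueness can be read off from this identity, whether or not the initial variance constraint binds. The identity also applies to random decision rules, so the underlying game can be solved without first showing that deterministic plans suffice.
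\end{abstract}

\newpage

\section{Introduction} \label{sec:intro}

When information is the only means of payment, how quickly should it be handed over? \citet{Ball} answers this question in a linear--quadratic model. A sender (she) watches a diffusion and commits to a rule for disclosing it. A receiver (he) wants his action to track the diffusion, while the sender would like that action to be higher by a constant. Since she sees what he does, she can make tomorrow's information conditional on today's compliance.

Ball's main theorem gives the optimal paths of the receiver's action bias and posterior variance. Unless the sender's first best is attainable, both fall until a finite date. From that date on, the receiver knows the state and the bias is constant.

Ball proves the theorem in three stages. He discards the constraint on the initial variance and solves the resulting auxiliary problem using a Lagrangian with two families of multipliers. He then restores the constraint by shifting time and invoking Bellman's principle. Finally, he obtains uniqueness from two perturbation arguments, one for the bias and one for the variance.

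I replace the three stages with one calculation. Take any feasible plan, and consider the amount by which the receiver's continuation loss under that plan exceeds his continuation loss under Ball's. Discount this amount, divide it by Ball's bias, and differentiate. The result is an identity for the sender's excess loss in which every term is nonnegative. The initial variance constraint enters only through the sign of a boundary term, and uniqueness is the case of equality. The only tools are the product rule and the fundamental theorem of calculus.

The theorem concerns a deterministic program. Ball links this program to the game through three further results: a characterization of obedience, a reduction to deterministic bias and variance, and an implementation theorem. I rely on none of them. Instead, I apply the same identity to the mean and variance of the receiver's \emph{action error}. This bounds the sender's payoff under every information policy. Reporting a Brownian motion on a slower clock attains the bound.

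After a discussion of earlier work in Section~\ref{sec:literature}, Section~\ref{sec:model} restates the model. Section~\ref{sec:paths} presents the theorem and the identity, Section~\ref{sec:policy} returns to the game, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{sec:strategies} defines strategies, and Appendix~\ref{sec:proofs} contains the proofs. The proof of the main theorem (Appendices \ref{sec:prelim}--\ref{sec:proof_main}) can be read without Section~\ref{sec:policy} or Appendix~\ref{sec:strategies}.

\subsection{Related literature} \label{sec:literature}

The closest work is \citet{Ball}, which contains the only earlier proof that I know of.\footnote{I follow the numbering of arXiv:2303.09675. The main theorem is Theorem~2, proved in Appendix~B.5. The three linking results are Propositions 1 and 2 and Theorem~1.} The model, the solution, the differential equation \eqref{eq:ode}, and the implementation by delayed reports and a grim trigger are all his. My calculation is also indebted to his Lagrangian: the weight $\hb(0)/\hb(t)$ that appears in it is one plus his accumulated multiplier. What is new is the arrangement of the argument. Applying this weight to the difference in continuation losses removes the need for an auxiliary problem, a time shift, or a separate uniqueness argument.

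The ingredients are classical. Tracking a continuation value goes back to \citet{SpearSrivastava}, and \citet{MarcetMarimon} interpret accumulated multipliers as moving welfare weights. Differentiating a weighted difference between a rival path and a candidate path is the device behind the sufficiency theorem of \citet{Mangasarian}. The representation of the state as a time-changed Brownian motion follows \citet{Doob}; for another use of time changes in persuasion, see \citet{UrgunWhitmeyer}.

Other papers study neighboring problems. In \citet{Ely} and \citet{RenaultSolanVieille}, the receiver is myopic; delayed reports already appear in the former. \citet{FudenbergRayo} study an apprentice who is paid in knowledge. \citet{ZhaoEtAl} use information about a fixed binary state to reward a forward-looking agent, and they verify optimality through a Bellman equation in beliefs and promised utility. The argument here does not require a value function.

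\section{Model} \label{sec:model}

The model is that of \citet{Ball}, written in terms of losses. At each time $t \geq 0$ the receiver picks a real action $a_t$. His flow loss is $(a_t - \theta_t)^2$ and the sender's is $(a_t - \theta_t - \beta)^2$, where $\beta > 0$. The common discount rate is $r > 0$. The state starts at $\theta_0 \sim N(\mu_0, \sigma_0^2)$, with $\sigma_0^2 \geq 0$, and solves $\de \theta_t = \kappa \theta_t \de t + \sigma \de Z_t$, where $\sigma > 0$ and $Z$ is a standard Brownian motion independent of $\theta_0$. Thus,
\begin{equation} \label{eq:state}
	\theta_s = e^{\kappa (s-t)} \theta_t + \sigma \int_t^s e^{\kappa (s-u)} \de Z_u, \qquad s \geq t.
\end{equation}
Throughout, $\rho = r - 2\kappa$ is assumed to be strictly positive.

Suppose that the receiver has a forecast of the current state with mean squared error $v$, and that from now on he simply extrapolates it at rate $\kappa$. By \eqref{eq:state}, his expected flow loss after a further $h$ units of time and his total discounted loss are
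\begin{equation} \label{eq:reservation}
\begin{aligned}
	\eta(v,h) &= e^{2\kappa h} v + \sigma^2 \int_0^h e^{2 \kappa u} \de u, \\
	R(v) &= \int_0^\infty r e^{-rh} \eta(v,h) \de h = \frac{\sigma^2 + r v}{\rho}.
\end{aligned}
\end{equation}

\subsection{Sender's problem}

Only the sender sees the state. She commits to an \emph{information policy}, which determines her signals from the past of the state, the receiver's past actions, and a randomization device. The receiver's resulting action process $A = \{A_t\}$ is a \emph{decision rule}. Each player evaluates it by the expected integral of the flow loss against $r e^{-rt} \de t$. A decision rule is a \emph{best response} to a policy if it minimizes the receiver's loss among the rules that are compatible with that policy (Appendix~\ref{sec:strategies}). The \emph{sender's problem} is to choose a policy and a best response to it so as to minimize her own loss.

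\subsection{Path problem}

Let $\FF_t^A = \sigma(A_s : s \leq t)$. A decision rule has deterministic bias $b$ and variance $v$ if $A_t - \E[\theta_t | \FF_t^A] = b(t)$ and $\var(\theta_t | \FF_t^A) = v(t)$ for every $t$. The sender's loss and the receiver's time-$t$ continuation loss are then
\begin{align*}
	L(b,v) &= \int_0^\infty r e^{-rt} \big[ (b(t) - \beta)^2 + v(t) \big] \de t, \\
	W(t) &= \int_t^\infty r e^{-r(s-t)} \big[ b^2(s) + v(s) \big] \de s.
\end{align*}
The \emph{path problem} is to minimize $L(b,v)$ over measurable functions $b$ and $v \geq 0$ on $[0,\infty)$, subject to
\begin{align}
	W(t) &\leq R(v(t)), && t \geq 0, \label{eq:obedience} \\
	v(s) &\leq \eta(v(t), s-t), && s > t \geq 0, \label{eq:nodisclosure} \\
	v(0) &\leq \sigma_0^2. \label{eq:initial}
\end{align}
In Ball's terminology, \eqref{eq:obedience} is obedience, \eqref{eq:nodisclosure} is the no-disclosure bound, and \eqref{eq:initial} is the initial variance constraint.

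\section{Optimal bias and variance} \label{sec:paths}

\subsection{Ball's theorem}

Write $x_+ = \max\{x,0\}$.

\begin{thm}[Optimal paths; Ball, 2023] \label{thm:main}
The following pair $(\hb, \hv)$ solves the path problem.
\begin{enumerate}[label=\Roman*.]
\item For $\beta \leq \sigma/\sqrt{\rho}$, take $\hb \equiv \beta$ and $\hv \equiv 0$.
\item For $\beta > \sigma/\sqrt{\rho}$, take
\begin{align*}
	\hb(t) &= \frac{\sigma}{\sqrt{\rho}}\, e^{\rho (T-t)_+}, \\
	\hv(t) &= -\frac{\sigma^2}{2\kappa} + \frac{\sigma^2 \rho}{2(r-\kappa)} \left( \frac{e^{-2\kappa (T-t)_+}}{\kappa} + \frac{e^{2\rho (T-t)_+}}{\rho} \right),
\end{align*}
read as a limit if $\kappa = 0$. Here $T \geq 0$ is the only number such that $\hb(0) \leq \beta$ and $\hv(0) \leq \sigma_0^2$, with equality in one or both.
\end{enumerate}
Every solution $(b,v)$ has $b = \hb$ almost everywhere and $v(t) = \hv(t)$ for all $t > 0$.
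\end{thm}

This is the strongest possible form of uniqueness. Changing $b$ on a null set affects nothing. If $\hv(0) < \sigma_0^2$, then the single value $v(0)$ can be raised without affecting the objective or violating a constraint.\footnote{Ball proves uniqueness almost everywhere. A footnote in his proof extends it to every time for the variance; time $0$ must be excepted there.}

\subsection{Comparing plans}

A direct computation shows that $(\hb,\hv)$ is feasible and that, in case II, it satisfies obedience with equality. The substance of the theorem is the following comparison, whose hypotheses are weaker than feasibility.

\begin{prop}[Comparison] \label{prop:comparison}
Let $b$ and $v \geq 0$ be measurable functions such that $W(0) \leq R(\sigma_0^2)$ and $W(t) \leq R(v(t))$ for almost every $t$. Then $L(b,v) \geq L(\hb,\hv)$, with equality only if $(b,v) = (\hb,\hv)$ almost everywhere.
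\end{prop}

Here is the idea in case II. Let $\hW$ be the receiver's continuation loss under $(\hb,\hv)$, and let $\Delta = W - \hW$. At the margin, a unit of bias at time $t$ costs the receiver $2\hb(t)$. So an extra loss $\Delta(t)$, spent at once, buys at most $\Delta(t)/(2\hb(t))$ units of extra bias. The sender might hope to do better by waiting, because before time $T$ bias gets cheaper at rate $\rho$. But to carry the extra loss forward she must, by obedience, maintain extra variance of at least $\rho \Delta / r$. That variance uses up the extra loss at rate $\rho$ or faster, which cancels the gain. After time $T$, there is nothing to wait for.

This reasoning suggests differentiating $e^{-rt} \Delta(t)/\hb(t)$. Doing so gives
\begin{equation} \label{eq:identity}
	L(b,v) - L(\hb,\hv)
	= \left( 1 - \frac{\beta}{\hb(0)} \right) \Delta(0)
	+ \beta \int_0^\infty \frac{e^{-rt}}{\hb} \big[ r (b - \hb)^2 + g \big] \de t,
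\end{equation}
where
\begin{equation} \label{eq:slack}
	g(t) = r \big( v(t) - \hv(t) \big) - \rho \Delta(t) \one_{\{t < T\}}.
\end{equation}
The function $g$ is the slack in obedience before time $T$ and the slack in $v \geq 0$ afterwards, each up to a positive factor. The definition of $T$ makes the first term in \eqref{eq:identity} nonnegative as well.

\section{Optimal information policy} \label{sec:policy}

I now show that $(\hb,\hv)$ also solves the sender's problem, in which bias and variance may be random.

\subsection{Action errors}

Given any best response $A$, let $b(t)$ and $v(t)$ be the mean and variance of the error $A_t - \theta_t$. This $v$ need not be a posterior variance, but the players' losses are exactly $L(b,v)$ and $W(0)$. At any time $t$, the receiver could subtract $b(t)$ from his current action and extrapolate from there, which would give him the continuation loss $R(v(t))$. He could also extrapolate the prior mean from the start, which would give him the loss $R(\sigma_0^2)$. Neither deviation is profitable, so Proposition~\ref{prop:comparison} applies as it stands.

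\subsection{Delayed reporting}

The rescaled state $e^{-\kappa t} \theta_t - \mu_0$ has independent increments and variance
\[
	q(t) = \sigma_0^2 + \sigma^2 \int_0^t e^{-2\kappa s} \de s.
\]
It can therefore be written as $M_{q(t)}$ for a standard Brownian motion $M$, whose initial segment on $[0,\sigma_0^2]$ is filled in by the sender's randomization. The sender reports $M$ on the slower clock
\[
	p(t) = q(t) - e^{-2\kappa t} \hv(t),
\]
by recommending the action
\begin{equation} \label{eq:rule}
	\hA_t = e^{\kappa t} \big( \mu_0 + M_{p(t)} \big) + \hb(t).
\end{equation}
Under the \emph{grim-trigger policy} for $\hA$, she freezes her signal as soon as the receiver departs from a recommendation.

\begin{thm}[Optimal policy] \label{thm:game}
The decision rule $\hA$ has deterministic bias $\hb$ and variance $\hv$, and it is a best response to its grim-trigger policy. This policy and best response solve the sender's problem. In every solution of the sender's problem, $A_t - \theta_t$ has mean $\hb(t)$ and variance $\hv(t)$ for almost every $t$.
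\end{thm}

Once $p(t) \geq \sigma_0^2$, the time-$t$ recommendation reveals the state at the date $\varphi(t) = q^{-1}(p(t)) \leq t$, and $\hv(t) = \eta(0, t - \varphi(t))$. In case II, $\hv$ decreases to zero on $[0,T]$ (Appendix~\ref{sec:prelim}). Hence the delay $t - \varphi(t)$ shrinks and vanishes at time $T$, as Ball describes.

\section{Conclusion} \label{sec:conclusion}

Ball's solution can be verified by measuring the receiver's continuation loss in units of the optimal bias. During the transition, the bias falls at exactly the rate at which obedience erodes a postponed loss. This one cancellation yields optimality and uniqueness in the path problem, and it bounds the sender's payoff in the game. I have not revisited Ball's comparative statics or his extensions to deterministic and multidimensional states.

\appendix

\newpage

\section{Formal definition of strategies} \label{sec:strategies}

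This appendix is needed only for Theorem~\ref{thm:game}. The framework is that of \citet[Appendix A]{Ball}. The sender's randomization device is a standard Brownian motion $Y$, independent of $(\theta_0, Z)$. Let $\GG_t$ be generated by the whole path of $Y$ and by $\theta_s$ for $s \leq t$. A decision rule is a real-valued $\{\GG_t\}$-adapted process with right-continuous paths. Under an information policy, the time-$t$ signal is a measurable function of the information in $\GG_t$ and the actions taken strictly before $t$.

Ball specifies by axioms which policies are admissible and which decision rules are compatible with them. I use only the following special cases of his axioms C1--C3.

\begin{enumerate}[label=A\arabic*., ref=A\arabic*]
\item \label{ax:stop} Let $A$ be compatible with an admissible policy. If a decision rule $A'$ coincides with $A$ before some fixed time $t$, and $A'_s$ is $\FF_t^A$-measurable for all $s \geq t$, then $A'$ is compatible with the same policy.

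\item \label{ax:trigger} For every decision rule $X$, the grim-trigger policy for $X$ is admissible. Against actions $A$, it sends the signal $X_{t \wedge \tau}$ at time $t$, where $\tau = \inf\{ s \geq 0 : A_s \neq X_s \}$ and $\inf \varnothing = \infty$.\footnote{Ball's trigger time is the infimum of the times $t$ with $\int_0^t (A_s - X_s)^2 \de s > 0$. For right-continuous paths, the two definitions agree.} A decision rule $A$ is compatible with this policy exactly when
\[
	\{ A_t \in B \} \cap \{ \tau \wedge t < s \} \in \FF_s^X
\]
for all times $s,t$ and all Borel sets $B$.
\end{enumerate}

\section{Proofs} \label{sec:proofs}

\subsection{Preliminaries} \label{sec:prelim}

I check that $(\hb,\hv)$ is well defined and feasible. In case I, $\hW \equiv \beta^2 \leq R(0)$, and \eqref{eq:nodisclosure} and \eqref{eq:initial} hold because $\hv \equiv 0$.

In case II, put $x = (T-t)_+$. Then
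\[
	\hv(t) = \sigma^2 \int_0^{x} e^{-2\kappa h} \big( e^{2\rho (x-h)} - 1 \big) \de h
	= \int_t^\infty e^{-2\kappa (s-t)} \big[ \rho \hb^2(s) - \sigma^2 \big] \de s.
\]
To see the first equality, evaluate the integral, using $\rho + \kappa = r - \kappa > 0$. For the second, substitute $s = t + h$; the last integrand vanishes for $s \geq T$.

The first integral is continuous and strictly increasing in $x$, and it is zero at $x = 0$. Hence $\hv \geq 0$. Moreover, as $T$ grows from $0$, the values $\hb(0)$ and $\hv(0)$ rise continuously and strictly from $\sigma/\sqrt{\rho} < \beta$ and $0 \leq \sigma_0^2$, and $\hb(0)$ is unbounded. So exactly one $T$ meets the condition in the theorem, and for this $T$ constraint \eqref{eq:initial} holds.

Differentiating the second integral gives
\begin{equation} \label{eq:ode}
	\hv' = 2\kappa \hv + \sigma^2 - \rho \hb^2.
\end{equation}
In particular, $(e^{-2\kappa t} \hv)' \leq \sigma^2 e^{-2\kappa t}$, which integrates to \eqref{eq:nodisclosure}. Since $2\kappa = r - \rho$, equation \eqref{eq:ode} can also be written as $(e^{-rt} R(\hv))' = - r e^{-rt} (\hb^2 + \hv)$. Integrating over $[t,\infty)$ shows that obedience holds with equality:
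\begin{equation} \label{eq:binding}
	\hW(t) = R(\hv(t)), \qquad t \geq 0.
\end{equation}

\subsection{Proof of Proposition \ref{prop:comparison}} \label{sec:proof_comparison}

In case I, the integrand of $L$ is nonnegative and vanishes only at $(\beta,0)$, which proves the claim. Consider case II. Let $\Delta = W - \hW$, define $g$ by \eqref{eq:slack}, and set
\[
	\Phi(t) = \frac{e^{-rt} \Delta(t)}{\hb(t)}
	= \frac{1}{\hb(t)} \int_t^\infty r e^{-rs} \big[ b^2 - \hb^2 + v - \hv \big] \de s.
\]
Because $W(0) < \infty$, the functions $b$, $b^2$, and $v$ are integrable against $e^{-rt} \de t$. The function $1/\hb$ is bounded and Lipschitz, with derivative $\rho \one_{\{t<T\}}/\hb$ for $t \neq T$. Therefore $\Phi$ is absolutely continuous, $\Phi(\infty) = 0$, and almost everywhere
\begin{equation} \label{eq:derivative}
	-\Phi' = \frac{e^{-rt}}{\hb} \big[ r (b^2 - \hb^2) + g \big]
	= 2 r e^{-rt} (b - \hb) + \frac{e^{-rt}}{\hb} \big[ r (b - \hb)^2 + g \big].
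\end{equation}
Expanding the square in $L$ gives
\[
	L(b,v) - L(\hb,\hv) = \Delta(0) - \beta \int_0^\infty 2 r e^{-rt} (b - \hb) \de t.
\]
Substitute for the last integrand from \eqref{eq:derivative}, and use $\int_0^\infty (-\Phi') \de t = \Delta(0)/\hb(0)$. The result is \eqref{eq:identity}.

\paragraph{Optimality} For almost every $t < T$, subtracting \eqref{eq:binding} from $W(t) \leq R(v(t))$ gives $g(t) \geq 0$. For $t \geq T$, we have $g(t) = r v(t) \geq 0$. So the integral in \eqref{eq:identity} is nonnegative. The first term in \eqref{eq:identity} is zero if $\hb(0) = \beta$. Otherwise $\hb(0) < \beta$ and $\hv(0) = \sigma_0^2$, so $\Delta(0) = W(0) - R(\sigma_0^2) \leq 0$, and that term is a product of two nonpositive numbers. Thus $L(b,v) \geq L(\hb,\hv)$.

\paragraph{Uniqueness} Equality requires $b = \hb$ and $g = 0$ almost everywhere. By \eqref{eq:derivative}, $\Phi$ is then constant, hence zero. So $\Delta \equiv 0$, and $g = 0$ reads $v = \hv$. \qed

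\subsection{Proof of Theorem \ref{thm:main}} \label{sec:proof_main}

The pair $(\hb,\hv)$ is feasible by Appendix~\ref{sec:prelim}. Every feasible pair has $W(0) \leq R(v(0)) \leq R(\sigma_0^2)$, so Proposition~\ref{prop:comparison} shows that $(\hb,\hv)$ is optimal and that any solution $(b,v)$ equals it almost everywhere. Finally, fix $t > 0$, and let $s \uparrow t$ and $s' \downarrow t$ through times at which $v = \hv$. By \eqref{eq:nodisclosure}, $v(t) \leq \eta(\hv(s), t-s)$ and $\hv(s') \leq \eta(v(t), s'-t)$. Since $\hv$ is continuous, the limits give $v(t) = \hv(t)$. \qed

\subsection{Proof of Theorem \ref{thm:game}} \label{sec:proof_game}

\paragraph{Lower bound on the sender's loss} Let $A$ be a best response to an admissible policy. Fix a time $t$ and a square-integrable, $\FF_t^A$-measurable random variable $m$. By \ref{ax:stop}, the receiver can follow $A$ before time $t$ and play $e^{\kappa(s-t)} m$ at each time $s \geq t$. The stochastic integral in \eqref{eq:state} is independent of $\GG_t$, so by \eqref{eq:reservation} this deviation has continuation loss $R(\E (m - \theta_t)^2)$.

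Taking $t = 0$ and $m = \mu_0$ shows that the receiver's loss under $A$ is at most $R(\sigma_0^2)$. In particular, $A_t - \theta_t$ is square integrable for almost every $t$. At those times let $b(t)$ and $v(t)$ be its mean and variance, and at other times set them to zero. By Fubini's theorem, $b$ and $v$ are measurable, the sender's loss is $L(b,v)$, and the receiver's expected continuation loss is $W(t)$. Thus $W(0) \leq R(\sigma_0^2)$, and taking $m = A_t - b(t)$ gives $W(t) \leq R(v(t))$ for almost every $t$. By Proposition~\ref{prop:comparison}, the sender's loss is at least $L(\hb,\hv)$, with equality only if $(b,v) = (\hb,\hv)$ almost everywhere. It remains to show that $\hA$ attains this bound and is a best response.

\paragraph{Construction} Define $M$ on $[0, q(\infty))$ by
\begin{align*}
	M_{q(t)} &= e^{-\kappa t} \theta_t - \mu_0, && t \geq 0, \\
	M_u &= Y_u + \frac{u}{\sigma_0^2} \big( \theta_0 - \mu_0 - Y_{\sigma_0^2} \big), && 0 \leq u < \sigma_0^2.
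\end{align*}
This process is continuous, centered, and Gaussian, with $\E M_u M_w = u \wedge w$, so it is a standard Brownian motion. Let $\HH_u = \sigma(M_w : w \leq u)$, and note that $\HH_{q(t)} \subset \GG_t$.

In case I, $p = q$. In case II, \eqref{eq:ode} gives $p' = \rho e^{-2\kappa t} \hb^2 > 0$, and $p = q$ after time $T$. In both cases $0 \leq p \leq q$, and $p$ is a continuous increasing bijection from $[0,\infty)$ onto $[p(0), q(\infty))$. Hence \eqref{eq:rule} defines a decision rule, and $\FF_t^{\hA} \subset \HH_{p(t)}$. Its error
\[
	\hA_t - \theta_t = \hb(t) - e^{\kappa t} \big( M_{q(t)} - M_{p(t)} \big)
\]
is independent of $\HH_{p(t)}$, with mean $\hb(t)$ and variance $\hv(t)$. So $\hA$ has deterministic bias $\hb$ and variance $\hv$, and the players' losses are $L(\hb,\hv)$ and $\hW(0)$.

\paragraph{Best response} By \ref{ax:trigger}, $\hA$ is compatible with its grim-trigger policy, since it has $\tau = \infty$. Let $A$ be any compatible rule, with trigger time $\tau$. Fix $t$ and put $\zeta = p(\tau \wedge t) \leq q(t)$. For each Borel set $B$ and each $u < q(\infty)$, the event $\{A_t \in B\} \cap \{\zeta < u\}$ belongs to $\HH_u$: it is empty if $u \leq p(0)$, and otherwise \ref{ax:trigger} applies with $s = p^{-1}(u)$. That is, $\zeta$ is an optional time for $\{\HH_u\}$, and $A_t$ is $\HH_{\zeta+}$-measurable.

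The optional sampling theorem states that $\E[N_c | \HH_{\zeta+}] = N_\zeta$ for every continuous $\{\HH_u\}$-martingale $N$ on $[0,c]$ and every optional time $\zeta \leq c$ \citep[Theorem 1.3.22]{KaratzasShreve}. Apply it to $M_u$ and $M_u^2 - u$, with $c = q(t)$. Given $\HH_{\zeta+}$, the state $\theta_t$ has mean $e^{\kappa t}(\mu_0 + M_\zeta)$ and variance $e^{2\kappa t}(q(t) - \zeta)$. Therefore,
\[
	\E (A_t - \theta_t)^2 = \E \Big[ \big( A_t - e^{\kappa t}(\mu_0 + M_\zeta) \big)^2 + e^{2\kappa t} \big( q(t) - \zeta \big) \Big].
\]
If $t < \tau$, then $A_t = \hA_t$ and the term in brackets equals $\hb^2(t) + \hv(t)$. If $t \geq \tau$, that term is at least $e^{2\kappa t}(q(t) - p(\tau)) = \eta(\hv(\tau), t - \tau)$. Integrate against $r e^{-rt} \de t$, using Tonelli's theorem and \eqref{eq:reservation}. The receiver's loss under $A$ is at least
\[
	\E \left[ \int_0^\tau r e^{-rt} \big( \hb^2 + \hv \big) \de t + \one_{\{\tau < \infty\}}\, e^{-r\tau} R(\hv(\tau)) \right].
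\]
Since $R(\hv(s)) \geq \hW(s)$ for every $s$, the term in brackets is at least $\hW(0)$ for every value of $\tau$. So $\hA$ is a best response. \qed

\end{document}
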